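\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{times}

\newenvironment{proof}{\noindent {\bf Proof:  }}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:  }}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\blp}{\mathsf{BLP}}
\newcommand{\block}{\mathsf{blocking}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\M}{\mathcal{M}}

\title{On the Optimal Approximation Ratio of Fair Max-Min Diversification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

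\begin{abstract}
We study fair max-min diversification, in which $n$ points of a metric space are divided into $m$ groups, and $k_c$ points must be selected from each group $c$ so that the smallest distance between selected points is as large as possible. It is NP-hard to achieve a ratio smaller than $2$, even for one group. For a fixed number of groups, Ansari et al.~\cite{ansari} recently gave a polynomial-time $4$-approximation algorithm, and reached the ratio $2$ when $m=2$.

We close this gap. For every fixed $m$, we give a deterministic polynomial-time $2$-approximation algorithm that meets all quotas exactly. The result extends to overlapping groups, and to every matroid constraint whose chains of cyclic flats have bounded length.

When $m$ is unbounded, we obtain the ratio $2$ in quasi-polynomial time, while falling short of each quota by at most one point. Our algorithms adapt the alternating trees that Chan, Tang and Wu~\cite{ctw} used for max-min fair allocation.
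\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{Fair Max-Min Diversification problem} consists of a metric space $(V,d)$ on $n$ points, a partition of $V$ into groups $V_1,\ldots,V_m$, and an integer quota $1\leq k_c\leq |V_c|$ for each $c\in[m]$. Let $k=\sum_c k_c$ and assume $k\geq 2$. The \emph{diversity} of a set $J\subseteq V$ is the smallest distance between two of its points. The goal is to maximize the diversity subject to $|J\cap V_c|=k_c$ for all $c$. We denote the optimal value by $\opt$ and fix an optimal solution $O$.

For $S\subseteq[m]$, we write $V_S=\bigcup_{c\in S}V_c$, $J_S=J\cap V_S$ and $k(S)=\sum_{c\in S}k_c$, and we abbreviate $J_{\{c\}}$ to $J_c$. The signs $+$ and $-$ stand for adding and deleting one element.

\begin{definition}[Balls and Separated Sets]
Given a target $T>0$, let $N[v]=\{u\in V: d(u,v)<\frac{T}{2}\}$ and $N[Z]=\bigcup_{v\in Z}N[v]$. A set is \emph{separated} if any two of its points are at distance at least $\frac{T}{2}$.
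\end{definition}

Note that $v\in N[v]$, and that $u\in N[v]$ if and only if $v\in N[u]$. The following relaxation $\blp(T)$, known as the \emph{Ball LP}, is due to Addanki et al.~\cite{addanki}. Here $x(U)=\sum_{v\in U}x_v$.
\begin{align*}
x(V_c) &\geq k_c, \qquad \forall c\in[m]\\
x(N[v]) &\leq 1, \qquad\ \, \forall v\in V\\
x_v &\geq 0, \qquad\ \, \forall v\in V.
\end{align*}
If $T\leq\opt$, then by the triangle inequality every ball contains at most one point of $O$. Hence the indicator vector of $O$ is feasible for $\blp(T)$.

For one group, the greedy algorithm is a $2$-approximation, and this is best possible unless $\mathrm{P}=\mathrm{NP}$~\cite{tamir,ravi}. The fair version was introduced by Moumoulidou et al.~\cite{moumoulidou}, who regarded $m$ as a constant and gave a $(3m-1)$-approximation. Addanki et al.~\cite{addanki} improved the ratio to $m+1$, and Adriaens and Tatti~\cite{adriaens} obtained $O(m/\sqrt{\log m})$ when $k\leq m$. Addanki et al.\ also rounded the Ball LP in two ways. The first has ratio $2$, but meets the quotas only in expectation. The second has ratio $6$ and selects $(1-\epsilon)k_c$ points from each group, provided that $k_c=\Omega(\epsilon^{-2}\log m)$ for all $c$.

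Ratios independent of $m$ have received much attention recently. Mestre et al.~\cite{mestre} gave two further algorithms based on the Ball LP. One of them estimates $\opt$ within a factor of $4$ in polynomial time, and finds an exactly fair $4$-approximation in $2^{O(k)}\poly(n)$ time. They also showed that no exactly fair rounding of this LP has a ratio below $4$. Mahabadi et al.~\cite{mahabadi} used local search to obtain a constant ratio in $f(m)\cdot\poly(n)$ time. Closest to our work, Ansari et al.~\cite{ansari} gave a local search with ratio $4$ for every fixed $m$, and a specialized algorithm with ratio $2$ for $m=2$. To our knowledge, the optimal ratio was not known for any fixed $m\geq 3$.

\subsection{Alternating Trees and the Ratio $2$}

Our starting point is the work of Chan, Tang and Wu~\cite{ctw} on $(1,\epsilon)$-restricted max-min fair allocation. Following Haxell~\cite{haxell} and Asadpour et al.~\cite{afs}, they extend a partial solution by growing an alternating tree of \emph{addable} and \emph{blocking} edges. We borrow two features of their analysis. First, they show that the tree can always grow by counting directly against an optimal solution, without constructing a dual solution. Second, they distinguish heavy edges, which have a single blocking edge and only prolong the tree, from light edges, which force exponential growth. As in Pol\'a\v{c}ek and Svensson~\cite{ps}, such growth gives a quasi-polynomial running time.

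In our setting the nodes of the tree are whole groups. An addable point belongs to a group in the tree, and is blocked by the selected points in its ball. While those points are being relocated, new points must stay away from the addable point, and also from the points already selected in the groups of the tree. Each of these balls may hide a point of $O$. The quotas pay exactly for the balls around selected points, so nothing is left to pay for the balls around addable points. This is the obstacle at ratio $2$. We remove it in two different ways.
\begin{itemize}
\item If every group gives up one point, then each group that enters the tree pays for the addable point that introduced it.
\item If the addable point itself belongs to $O$, then its ball hides only that point, which its blocking points hide already. Such a point costs nothing.
\end{itemize}
We do not know $O$, but we can try every addable point. The search makes many such choices during its run, yet at most $m-1$ of them are pending at any moment. Moreover, a wrong choice that happens to succeed is as useful as a right one. Hence the enumeration takes polynomial time for fixed $m$.

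\subsection{Summary of Our Results}

Our main result is Theorem~\ref{th:poly}. We begin with the known lower bound that it matches; a proof is included in Section~\ref{sec:hardness}.

\begin{fact}[Inapproximability~\cite{ravi}]\label{fact:hardness}
For every fixed $m\geq 1$, it is NP-hard to approximate fair max-min diversification within any ratio smaller than $2$.
\end{fact}

We first analyze the basic alternating tree (Section~\ref{sec:gap}). It shows that the gap of $4$ for the Ball LP drops to $2$ once each group may lose a single point.

\begin{theorem}[Additive Integrality Gap]\label{th:gap}
If $\blp(T)$ is feasible, then there is a set of $k$ points that has diversity at least $\frac{T}{2}$ and contains at least $k_c-1$ points of each group $V_c$.
\end{theorem}

By treating heavy and light addable points differently, we can find such a set in quasi-polynomial time (Section~\ref{sec:quasi}). Unlike the roundings of~\cite{addanki}, the algorithm is deterministic, and its error per group is a constant.

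\begin{theorem}[Quasi-Polynomial-Time Approximation]\label{th:quasi}
For any number of groups, a set of $k$ points that has diversity at least $\frac{\opt}{2}$ and contains at least $k_c-1$ points of each group $V_c$ can be found deterministically in $k^{O(\log k)}\poly(n)$ time.
\end{theorem}

By enumerating the addable points, we meet the quotas exactly (Section~\ref{sec:poly}).

\begin{theorem}[Polynomial-Time Approximation]\label{th:poly}
There is a deterministic $2$-approximation algorithm for fair max-min diversification that meets every quota exactly and runs in $(nk)^{m-1}\poly(n)$ time. Hence, unless $\mathrm{P}=\mathrm{NP}$, the optimal polynomial-time ratio is $2$ for every fixed $m$.
\end{theorem}

The same ratio follows for overlapping groups and for lower and upper quotas (Corollary~\ref{cor:overlap}). The method also applies when the selected set must be a basis of a matroid. A flat of a matroid $\M$ is \emph{cyclic} if it is a union of circuits. Let $h(\M)$ be the largest number of cyclic flats that form a chain under inclusion.

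\begin{theorem}[Matroid Constraints]\label{th:matroid}
Let $\M$ be a matroid of rank $k\geq 2$ on $V$, given by an independence oracle. A basis whose diversity is at least half of the maximum over all bases can be found deterministically in $(nk)^{h(\M)}\poly(n)$ time.
\end{theorem}

This is polynomial for all paving matroids, and for laminar matroids with a fixed number of capacity constraints. We leave open whether the ratio $2$ can be achieved with exact quotas in polynomial time when $m$ is part of the input.

\subsection{Other Related Work}

\paragraph{Independent Transversals.}
When all quotas are $1$, a separated feasible set is an independent transversal of a graph. Haxell's method~\cite{haxell} charges for both addable and blocking vertices, and it was made efficient in several settings by Annamalai~\cite{annamalai} and by Graf and Haxell~\cite{gh}. Aharoni and Haxell~\cite{ah} avoid the charge for addable edges by drawing them from matchings that are hard to pin. Their proof uses Sperner's lemma and gives no efficient algorithm. Drawing the addable points from $O$ is an algorithmic counterpart of that idea.

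\paragraph{Other Objectives and Geometric Versions.}
Under a matroid constraint, constant ratios are known for the sum of all pairwise distances~\cite{abbassi,borodin} and for the sum of nearest-neighbor distances~\cite{bhaskara}. Choosing far-apart points from given geometric objects is known as the distant representatives problem~\cite{fiala,biedl}.

\section{Additive Integrality Gap for Ball LP}\label{sec:gap}

In this section we set up the alternating tree used throughout the paper, and prove Theorem~\ref{th:gap}. Fix $T$, and let $x$ be a feasible solution of $\blp(T)$. The vector $x$ appears only in the analysis; none of our algorithms solves the LP.

\subsection{States and Surplus}

We describe the tree recursively. A \emph{state} is a triple $(J,S,Z)$, where $J$ is a separated set, $S\subseteq[m]$ is a non-empty set of groups, and $Z\subseteq V$. Here $J$ is the current partial solution, $S$ lists the groups in the tree, and $Z$ holds the addable points chosen so far.

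\begin{definition}[Augmentation]
An \emph{augmentation} of $(J,S,Z)$ is a separated set $J'$ such that
\begin{enumerate}[(1)]
\item $J'_S=J_S+z$ for some $z\notin J$, called the \emph{new point};
\item $|J'_c|=|J_c|$ for all $c\notin S$;
\item $J'\setminus J$ is disjoint from $N[Z]$.
\end{enumerate}
\end{definition}

In particular, an augmentation of $(J,\{c\},\emptyset)$ gives group $c$ one more point and preserves all other counts.

\begin{definition}[Addable and Blocking Points]
A point $a$ is \emph{addable} if $a\in V_S\setminus N[J_S\cup Z]$. Its \emph{blocking points} are those of $\block(a)=J\cap N[a]$.
\end{definition}

The blocking points of an addable point lie in groups outside $S$. If $a$ is addable and $\block(a)=\emptyset$, then $J+a$ is an augmentation.

\begin{definition}[Surplus]
The \emph{surplus} of a state is $\phi(J,S,Z)=k(S)-x(N[J_S\cup Z])$.
\end{definition}

The surplus is at most $k$. Since $x(V_S)\geq k(S)$, the set $U$ of addable points satisfies
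\begin{equation}\label{eq:addable}
x(U)\geq \phi(J,S,Z).
\end{equation}
Moreover, for all $C\subseteq[m]\setminus S$ and $X\subseteq V$ we have
\begin{equation}\label{eq:child}
\phi(J,S\cup C,Z\cup X)\geq \phi(J,S,Z)+k(C)-x(N[J_C\cup X]).
\end{equation}
We will repeatedly use that $x(N[Y])\leq |Y|$ for every set $Y$.

\subsection{Contraction}

Let $X$ be a set of addable points. Let $C$ be a non-empty set of groups, each of which contains a blocking point of some member of $X$. Then $C\cap S=\emptyset$. A {\bf step on $(X,C)$} first obtains an augmentation $J'$ of the \emph{child state} $(J,S\cup C,Z\cup X)$. Let $z$ be its new point.
\begin{itemize}
\item If $z\in V_S$, then the step {\bf finishes} with $J'$.
\item Otherwise $z\in V_c$ for some $c\in C$. The step picks $y\in J_c$ that blocks a member of $X$, and replaces $J$ by $J''=J'-y$. We call this a {\bf contraction}.
\end{itemize}

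\begin{lemma}[Step Invariants]\label{lemma:step}
If a step finishes, then $J'$ is an augmentation of $(J,S,Z)$. If it contracts, then the following hold.
\begin{enumerate}[(i)]
\item $J''$ is separated, $J''_S=J_S$, and $|J''_c|=|J_c|$ for all $c\in[m]$. Hence the addable points and the surplus do not change.
\item No member of $X$ gains a blocking point, and some member of $X$ loses one.
\item Every augmentation of $(J'',S,Z)$ is an augmentation of $(J,S,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $J'_{S\cup C}=J_{S\cup C}+z$, the counts outside $S\cup C$ are preserved, and $J'\setminus J$ avoids $N[Z\cup X]$. If $z\in V_S$, then the groups in $C$ are unchanged, so $J'$ is an augmentation of $(J,S,Z)$.

Otherwise the group of $z$ gains $z$ and loses $y$, which gives (i). Since $J''\setminus J$ avoids $N[X]$ and $y\notin J''$, we get (ii). Finally, (iii) follows from (i) and the fact that $J''\setminus J$ avoids $N[Z]$.
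\end{proof}

\subsection{Finding an Augmentation}

\begin{lemma}[Always Augmentable]\label{lemma:basic}
If $\phi(J,S,Z)\geq 1$ and $|J_c|\leq k_c-1$ for all $c\notin S$, then $(J,S,Z)$ has an augmentation.
\end{lemma}

\begin{proof}
We use induction on $m-|S|$. By (\ref{eq:addable}) there is an addable point $a$. If it has no blocking point, as is always the case when $S=[m]$, then we are done.

Suppose $a$ has a blocking point in group $c$. Since $x(N[J_c+a])\leq |J_c|+1\leq k_c$, inequality (\ref{eq:child}) shows that the child state $(J,S+c,Z+a)$ has surplus at least $1$. By induction it has an augmentation, so we can perform a step on $(\{a\},\{c\})$. By Lemma~\ref{lemma:step}, the step either finishes, or reduces $|\block(a)|$ while preserving the hypotheses. We repeat until a step finishes or $\block(a)=\emptyset$.
\end{proof}

\begin{proofof}{Theorem~\ref{th:gap}}
Start from $J=\emptyset$. As long as some group has $|J_c|<k_c-1$, the state $(J,\{c\},\emptyset)$ has surplus at least $k_c-|J_c|\geq 1$, and we replace $J$ by the augmentation from Lemma~\ref{lemma:basic}. In the end $|J_c|=k_c-1$ for all $c$.

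It remains to bring the size up to $k$. While $|J|<k$, we have $x(N[J])\leq |J|<k\leq x(V)$. Hence some point lies outside $N[J]$, and we add it to $J$.
\end{proofof}

\section{Quasi-Polynomial-Time Approximation Algorithm}\label{sec:quasi}

The recursion in Lemma~\ref{lemma:basic} may have depth $m-1$ and branch at every level. We now arrange that it branches only when the surplus doubles.

Call an addable point {\bf heavy} if it has exactly one blocking point, and {\bf light} if it has at least two. A heavy point needs only one step, so it causes no branching. If all addable points are light, then we bring enough groups into the tree to cover each of them twice. The balls around the selected points of these groups then overlap, and the overlap turns into surplus.

\paragraph{Procedure $\mathsf{Fast}(J,S,Z,\sigma)$.}
The parameter $\sigma\geq 1$ is a lower bound that we expect on the surplus. The procedure keeps a list $X$ of addable points, initially empty. At all times, $C$ denotes the set of groups that contain a blocking point of some member of $X$. If a recursive call fails, then the procedure fails. If a step finishes, then the procedure returns its result.
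\begin{enumerate}
\item If $\sigma>k$ or there is no addable point, then fail.
\item While every addable point is light:
\begin{enumerate}
\item as long as some addable point has at most one blocking point in $V_C$, append it to $X$ and update $C$;
\item perform a step on $(X,C)$, using $\mathsf{Fast}(J,S\cup C,Z\cup X,2\sigma)$ for the child state.
\end{enumerate}
\item Let $a$ be an addable point with at most one blocking point. If it has one, in group $c$, then perform a step on $(\{a\},\{c\})$, using $\mathsf{Fast}(J,S+c,Z+a,\sigma)$ for the child state. Return $J+a$.
\end{enumerate}

By Lemma~\ref{lemma:step}, any set returned by the procedure is an augmentation of the input state. The first claim says that the groups in $C$ can pay for the members of $X$.

\begin{claim}[One Group per Point]\label{claim:pay}
Throughout lines 2(a) and 2(b), up to the recursive call, we have $|X|\leq |C|\leq m$.
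\end{claim}

\begin{proof}
Write $X=(a_1,\ldots,a_t)$. Let $C_i$ be the set of groups that currently contain a blocking point of one of $a_1,\ldots,a_i$, with $C_0=\emptyset$. When $a_i$ is appended, it has at most one blocking point in $V_{C_{i-1}}$. By Lemma~\ref{lemma:step}(ii), both $\block(a_i)$ and $C_{i-1}$ can only shrink afterwards, so this remains true.

By Lemma~\ref{lemma:step}(i), $a_i$ remains addable, so the loop condition says that it is light. Hence it has a blocking point outside $V_{C_{i-1}}$, and $C_i\supsetneq C_{i-1}$. It follows that $|C|=|C_t|\geq t$.
\end{proof}

In particular line 2(a) terminates. It ends with $C\neq\emptyset$, because an addable point exists.

\begin{claim}[Exponential Growth]\label{claim:double}
Suppose that $x$ is feasible for $\blp(T)$, and that $|J_c|\leq k_c-1$ for all $c\notin S$. Then in line 2(b) we have $\phi(J,S\cup C,Z\cup X)\geq 2\phi(J,S,Z)$.
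\end{claim}

\begin{proof}
Let $\phi=\phi(J,S,Z)$ and let $U$ be the set of addable points. After line 2(a), every $u\in U$ satisfies $|J_C\cap N[u]|\geq 2$. Double counting and (\ref{eq:addable}) give
\begin{equation*}
|J_C|\geq \sum_{y\in J_C}x(N[y])=\sum_{u\in V}x_u\,|J_C\cap N[u]|\geq x(N[J_C])+x(U)\geq x(N[J_C])+\phi.
\end{equation*}
We have $|J_C|\leq k(C)-|C|$ by assumption, and $x(N[X])\leq |X|\leq |C|$ by Claim~\ref{claim:pay}. Therefore
\begin{equation*}
x(N[J_C\cup X])\leq \big(k(C)-|C|-\phi\big)+|C|=k(C)-\phi,
\end{equation*}
and the claim follows from (\ref{eq:child}).
\end{proof}

\begin{proofof}{Theorem~\ref{th:quasi}}
For a given $T$, we follow the proof of Theorem~\ref{th:gap}, and compute each augmentation by calling $\mathsf{Fast}(J,\{c\},\emptyset,1)$. By Lemma~\ref{lemma:step}(i), every state that arises has $|J_c|\leq k_c-1$ for all $c$.

\paragraph{Running Time.}
This part does not assume that $\blp(T)$ is feasible. Within one call, at most $m$ points are ever appended to $X$, and each has at most $k$ blocking points when it is appended. By Lemma~\ref{lemma:step}(ii), line 2(b) is therefore executed at most $mk$ times. So a call makes at most $mk$ recursive calls with parameter $2\sigma$, and at most one with parameter $\sigma$.

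Every recursive call enlarges $S$, so consecutive calls with the same parameter form a path of at most $m$ calls. Hence there are at most $m(m^2k)^j$ calls with parameter $2^j$. A call with $\sigma>k$ stops at once, so $j\leq \log_2 k+1$. As $m\leq k$, the total number of calls is $k^{O(\log k)}$. Each call does a polynomial amount of work of its own.

\paragraph{Correctness.}
Suppose that $\blp(T)$ is feasible. We show by induction on $m-|S|$ that a call with $\phi(J,S,Z)\geq\sigma$ does not fail. It passes line 1, because $\sigma\leq\phi(J,S,Z)\leq k$ and an addable point exists by (\ref{eq:addable}). Contractions do not change the surplus. The child state in line 2(b) has surplus at least $2\sigma$ by Claim~\ref{claim:double}. The child state in line 3 has surplus at least $\sigma$, by (\ref{eq:child}) and $x(N[J_c+a])\leq k_c$. Hence no recursive call fails. The initial calls have surplus at least $1$, so all of them succeed.

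\paragraph{Choice of $T$.}
The balls depend only on which pairwise distances are smaller than $\frac{T}{2}$, so there are $O(n^2)$ different systems of balls. We run the algorithm on each of them, and output the set of largest diversity among the runs that succeed. One of the systems is that of $T=\opt$, for which $\blp(T)$ is feasible.
\end{proofof}

\section{Polynomial-Time Approximation Algorithm}\label{sec:poly}

We now meet the quotas exactly. The LP is too weak for this purpose (Section~\ref{sec:hardness}), so we count against $O$ itself. When $T\leq\opt$, we take $x$ to be the indicator vector of $O$. We rely on the following observation, which is where the integrality of $O$ is used.

\begin{fact}[Optimal Points Are Free]\label{fact:free}
Let $T\leq\opt$, $a\in O$ and $y\in N[a]$. Then $O\cap N[a]=O\cap N[y]=\{a\}$.
\end{fact}

\begin{proof}
Both balls contain $a$, and no ball contains two points of $O$.
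\end{proof}

\subsection{Fixed Number of Groups}

\paragraph{Procedure $\mathsf{Exact}(J,S,Z)$.}
For each addable point $a$ in turn, make the following \emph{attempt}, starting from the input set $J$.
\begin{enumerate}
\item While $a$ has a blocking point, let $c$ be the group of one such point. Perform a step on $(\{a\},\{c\})$, using $\mathsf{Exact}(J,S+c,Z+a)$ for the child state. If this call fails, then abandon the attempt. If the step finishes, then return its result.
\item Return $J+a$.
\end{enumerate}
If there is no addable point, or all attempts are abandoned, then the procedure fails.

\medskip
By Lemma~\ref{lemma:step}, any returned set is an augmentation of the input state. This holds whether or not the points tried along the way belong to $O$.

\begin{lemma}[Some Attempt Succeeds]\label{lemma:exact}
Let $T\leq\opt$ and let $x$ be the indicator vector of $O$. If $\phi(J,S,Z)\geq 1$ and $|J_c|\leq k_c$ for all $c\notin S$, then $\mathsf{Exact}(J,S,Z)$ does not fail.
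\end{lemma}

\begin{proof}
We use induction on $m-|S|$. By (\ref{eq:addable}), some addable point $a$ belongs to $O$. If an earlier attempt returns a set, then we are done. So it suffices to show that the attempt with $a$ is not abandoned.

Consider any step of this attempt. By Lemma~\ref{lemma:step}(i), the current set $J$ still satisfies the hypotheses. The point $a$ has a blocking point $y\in J_c$, so Fact~\ref{fact:free} gives $O\cap N[a]\subseteq N[J_c]$. Therefore
\begin{equation*}
x(N[J_c+a])=|O\cap N[J_c]|\leq |J_c|\leq k_c.
\end{equation*}
By (\ref{eq:child}), the child state has surplus at least $1$. By induction, the recursive call does not fail.
\end{proof}

\begin{proofof}{Theorem~\ref{th:poly}}
For a given $T$, start from $J=\emptyset$. As long as some group has $|J_c|<k_c$, replace $J$ by the result of $\mathsf{Exact}(J,\{c\},\emptyset)$, and discard this $T$ if the call fails. After $k$ successful rounds, $J$ is separated and meets every quota exactly.

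If $T\leq\opt$, then the state $(J,\{c\},\emptyset)$ has surplus at least $k_c-|J_c|\geq 1$, so every round succeeds by Lemma~\ref{lemma:exact}. As in Section~\ref{sec:quasi}, we try all $O(n^2)$ systems of balls and keep the best solution. Its diversity is at least $\frac{\opt}{2}$.

\paragraph{Running Time.}
A call makes at most $n$ attempts. By Lemma~\ref{lemma:step}(ii), each attempt makes at most $k$ recursive calls. Each recursive call adds a group to $S$, and a call with $S=[m]$ makes none, because no addable point is then blocked. Hence a round consists of $O((nk)^{m-1})$ calls, for every value of $T$. The last statement of the theorem follows from Fact~\ref{fact:hardness}.
\end{proofof}

\begin{corollary}[Overlapping Groups and Ranges]\label{cor:overlap}
Fix $m$, and let $V_1,\ldots,V_m$ be arbitrary subsets of $V$. Suppose that the feasibility of a set $J$ is decided by a polynomial-time test on the numbers $|J|,|J\cap V_1|,\ldots,|J\cap V_m|$, and that feasible sets have at least two points. Then the maximum diversity of a feasible set has a polynomial-time $2$-approximation algorithm.
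\end{corollary}

\begin{proof}
Divide $V$ into at most $2^m$ classes according to membership in $V_1,\ldots,V_m$. Feasibility depends only on the number of points taken from each class, and there are at most $(n+1)^{2^m}$ such vectors of counts. For each feasible vector, discard the classes with count $0$ and apply Theorem~\ref{th:poly} to the others. Output the best solution found.
\end{proof}

\subsection{Matroid Constraints}

Let $\M$ be a matroid of rank $k$ on $V$, with closure operator $\cl$; see~\cite{oxley} for the standard facts used below. In this subsection $O$ is a basis of maximum diversity $\opt$, and Fact~\ref{fact:free} holds as before. A cyclic flat now plays the role of the groups outside the tree.

\begin{definition}[Extension]
Let $A$ be separated and independent, and let $Z\subseteq V$. An \emph{extension} of $(A,Z)$ is a separated independent set $A'$ such that $|A'|=|A|+1$, $A\subseteq\cl(A')$, and $A'\setminus A$ is disjoint from $N[Z]$. The \emph{surplus} of $(A,Z)$ is $\psi(A,Z)=k-|A|-|O\cap N[Z]|$.
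\end{definition}

Let $K$ be the set of coloops of the restriction of $\M$ to $\cl(A)$. Then $K\subseteq A$, and $\cl(A)\setminus K$ is a cyclic flat with basis $A\setminus K$. The set $K$ can be computed with polynomially many oracle calls. Moving $K$ into $Z$ is the analogue of bringing a whole group into the tree.

\begin{lemma}[Removing Coloops]\label{lemma:strip}
If $A'$ is an extension of $(A\setminus K,Z\cup K)$, then $A'\cup K$ is an extension of $(A,Z)$. Moreover, if $T\leq\opt$, then $\psi(A\setminus K,Z\cup K)\geq\psi(A,Z)$.
\end{lemma}

\begin{proof}
Every point of $A'$ lies in $A\setminus K$ or outside $N[Z\cup K]$. Hence $A'\cup K$ is separated, $A'$ is disjoint from $K$, and the points of $A'\cup K$ outside $A$ avoid $N[Z]$.

Since $A'$ is independent and larger than $A\setminus K$, it contains a point $z$ outside $\cl(A\setminus K)=\cl(A)\setminus K$. As $z\notin K$, we have $z\notin\cl(A)$. So $A'\cup K$ spans $A+z$, which has rank $|A|+1$. It has exactly $|A|+1$ elements, and is therefore independent. The second statement follows from $|O\cap N[K]|\leq|K|$.
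\end{proof}

\paragraph{Procedure $\mathsf{Extend}(A,Z)$.}
First replace $(A,Z)$ by $(A\setminus K,Z\cup K)$; the set $K$ is added back to whatever is returned. Now $F=\cl(A)$ is a cyclic flat. For each $a\in V\setminus(F\cup N[Z])$ in turn, set $B=A$ and make the following attempt.
\begin{enumerate}
\item While there is a point $y\in B\cap N[a]$, compute $B'=\mathsf{Extend}(B-y,Z+a+y)$. If this call fails, then abandon the attempt. If $y\notin\cl(B')$, then return $B'+y$. Otherwise set $B=B'$.
\item Return $B+a$.
\end{enumerate}
If no attempt returns a set, then the procedure fails.

\medskip
\begin{proofof}{Theorem~\ref{th:matroid}}
By Lemma~\ref{lemma:strip}, it suffices to analyze the procedure for the pair $(A,Z)$ obtained after the replacement.

\paragraph{Invariant.}
We show, by induction on $|A|$, that every returned set is an extension. During an attempt, $B$ is a separated basis of $F$ and $B\setminus A$ avoids $N[Z]$. This holds initially. A successful recursive call gives a separated independent set $B'$ with $|B'|=|B|$ that spans $B-y$. Its points outside $B-y$ avoid $N[Z+a+y]$. In particular, $y\notin B'$ and $B'+y$ is separated.

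If $y\notin\cl(B')$, then $B'+y$ is independent and spans $F$, so it is an extension of $(A,Z)$. If $y\in\cl(B')$, then $B'$ is a basis of $F$, so the invariant is preserved and $|B\cap N[a]|$ decreases. When $B\cap N[a]=\emptyset$, the set $B+a$ is an extension because $a\notin F\cup N[Z]$.

\paragraph{Running Time.}
A call makes at most $nk$ recursive calls. The cyclic flat of each of them is contained in $\cl(B-y)$, which is a proper subset of $F$. Hence the flats along any path of the recursion tree form a chain, and there are at most $(nk)^{h(\M)}$ calls.

\paragraph{Approximation Ratio.}
Let $T\leq\opt$. We show, by induction on $|A|$, that the procedure does not fail when $\psi(A,Z)\geq 1$. Since $O$ is independent, $|O\setminus F|\geq k-|A|>|O\cap N[Z]|$. Hence some $a\in O$ lies outside $F\cup N[Z]$. In the attempt with this $a$, Fact~\ref{fact:free} gives $|O\cap N[\{a,y\}]|=1$, so
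\begin{equation*}
\psi(B-y,Z+a+y)\geq k-(|A|-1)-(|O\cap N[Z]|+1)=\psi(A,Z)\geq 1.
\end{equation*}
By induction no recursive call of this attempt fails, so the procedure returns a set.

We have $\psi(A,\emptyset)\geq 1$ whenever $|A|<k$. Starting from $A=\emptyset$, we thus obtain a separated basis after $k$ calls of $\mathsf{Extend}(A,\emptyset)$. Trying all systems of balls completes the proof.
\end{proofof}

\paragraph{Examples.}
In a paving matroid every circuit has at least $k$ elements. Hence a non-empty cyclic flat has rank $k-1$ or $k$, and $h(\M)\leq 3$. In a laminar matroid, every circuit lies in a constraint set $L$ whose capacity it exceeds by one, and so it spans $L$. Hence every cyclic flat is a union of constraint sets, and $m$ constraints give $h(\M)\leq m+1$.

\section{Hardness of Fair Max-Min Diversification}\label{sec:hardness}

The two lower bounds in this section are known. We include them to show in what sense our results are tight.

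\medskip
\begin{proofof}{Fact~\ref{fact:hardness}}
Given a graph $H$ and an integer $s\geq 2$, let $V_1$ be the vertex set of $H$ and let $k_1=s$. Add $m-1$ further points, each forming a group with quota $1$. Put the endpoints of each edge of $H$ at distance $1$, and all other pairs at distance $2$.

If $H$ has an independent set of size $s$, then $\opt=2$. Conversely, any $k=s+m-1$ points of diversity greater than $1$ include $s$ independent vertices of $H$. Hence a ratio smaller than $2$ would decide the independent set problem.
\end{proofof}

The converse direction uses only that $k$ points are selected. So, under the guarantee of Theorem~\ref{th:quasi} as well, achieving a ratio below $2$ is NP-hard.

\paragraph{Lower Bound for the Integrality Gap.}
Mestre et al.~\cite{mestre} showed that the Ball LP has gap $4$ under exact quotas. The standard graph of maximum degree $2$ with no independent transversal (see~\cite{st}) exhibits this gap with four groups. For $i=1,2,3$, take a $4$-cycle with sides $\{p_i,p_i'\}$ and $\{q_i,q_i'\}$. Use the shortest-path distance within each cycle, and distance $4$ between different cycles. Give quota $1$ to each of the groups
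\begin{equation*}
V_1=\{p_1,p_1',p_2\},\quad V_2=\{q_1,q_1',p_2'\},\quad V_3=\{p_3,p_3',q_2\},\quad V_4=\{q_3,q_3',q_2'\}.
\end{equation*}
For $T=4$ every ball has three points, so $x\equiv\frac13$ is feasible for $\blp(4)$. In a solution of diversity greater than $1$, groups $V_1$ and $V_2$ cannot both use the first cycle, so $p_2$ or $p_2'$ is selected. Likewise $q_2$ or $q_2'$ is selected. These two points are at distance $1$, so $\opt=1$.

Hence the loss of one point in Theorem~\ref{th:gap} cannot be removed, and Theorem~\ref{th:poly} cannot be obtained by rounding the Ball LP.

\begin{thebibliography}{99}

\bibitem{abbassi}
Z.~Abbassi, V.~S. Mirrokni, and M.~Thakur.
Diversity maximization under matroid constraints.
In \emph{KDD}, 2013.

\bibitem{addanki}
R.~Addanki, A.~McGregor, A.~Meliou, and Z.~Moumoulidou.
Improved approximation and scalability for fair max-min diversification.
In \emph{ICDT}, 2022.

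\bibitem{adriaens}
F.~Adriaens and N.~Tatti.
Fair diversity maximization with few representatives.
In \emph{KDD}, 2025.

\bibitem{ah}
R.~Aharoni and P.~Haxell.
Hall's theorem for hypergraphs.
\emph{Journal of Graph Theory}, 35(2):83--88, 2000.

\bibitem{annamalai}
C.~Annamalai.
Finding perfect matchings in bipartite hypergraphs.
\emph{Combinatorica}, 38:1285--1307, 2018.

\bibitem{ansari}
M.~Ansari, S.~Azizeddin, A.~Bandari, P.~Mahmoudkhan, and H.~Zarabi-Zadeh.
Fair diversity maximization via local search.
arXiv:2610.04404, 2026.

\bibitem{afs}
A.~Asadpour, U.~Feige, and A.~Saberi.
Santa Claus meets hypergraph matchings.
\emph{ACM Transactions on Algorithms}, 8(3), 2012.

\bibitem{bhaskara}
A.~Bhaskara, M.~Ghadiri, V.~Mirrokni, and O.~Svensson.
Linear relaxations for finding diverse elements in metric spaces.
In \emph{NIPS}, 2016.

\bibitem{biedl}
T.~Biedl, A.~Lubiw, A.~M. Naredla, P.~D. Ralbovsky, and G.~Stroud.
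Distant representatives for rectangles in the plane.
arXiv:2108.07751, 2021.

\bibitem{borodin}
A.~Borodin, H.~C. Lee, and Y.~Ye.
Max-sum diversification, monotone submodular functions and dynamic updates.
In \emph{PODS}, 2012.

\bibitem{ctw}
T-H.~H. Chan, Z.~G. Tang, and X.~Wu.
On $(1,\epsilon)$-restricted max-min fair allocation problem.
arXiv:1611.08060, 2016.

\bibitem{fiala}
J.~Fiala, J.~Kratochv\'{\i}l, and A.~Proskurowski.
Systems of distant representatives.
\emph{Discrete Applied Mathematics}, 145(2), 2005.

\bibitem{gh}
A.~Graf and P.~Haxell.
Finding independent transversals efficiently.
\emph{Combinatorics, Probability and Computing}, 29(5), 2020.

\bibitem{haxell}
P.~E. Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs and Combinatorics}, 11(3):245--248, 1995.

\bibitem{mahabadi}
S.~Mahabadi, S.~Narayanan, and V.~Sivashankar.
Local search for fair max-min diversification.
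arXiv:2609.36513, 2026.

\bibitem{mestre}
J.~Mestre, L.~K. Trinh, and A.~Wirth.
Rounding the ball LP for fair max-min diversification.
arXiv:2609.34269, 2026.

\bibitem{moumoulidou}
Z.~Moumoulidou, A.~McGregor, and A.~Meliou.
Diverse data selection under fairness constraints.
In \emph{ICDT}, 2021.

\bibitem{oxley}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem{ps}
L.~Pol\'a\v{c}ek and O.~Svensson.
Quasi-polynomial local search for restricted max-min fair allocation.
In \emph{ICALP}, 2012.

\bibitem{ravi}
S.~S. Ravi, D.~J. Rosenkrantz, and G.~K. Tayi.
Heuristic and special case algorithms for dispersion problems.
\emph{Operations Research}, 42(2):299--310, 1994.

\bibitem{st}
T.~Szab\'o and G.~Tardos.
Extremal problems for transversals in graphs with bounded degree.
\emph{Combinatorica}, 26(3):333--351, 2006.

\bibitem{tamir}
A.~Tamir.
Obnoxious facility location on graphs.
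\emph{SIAM Journal on Discrete Mathematics}, 4(4):550--567, 1991.

\end{thebibliography}

\end{document}
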